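\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,times}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sig}{\widetilde{\Sigma}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title[Optimal pole order on vertical jets]
{The optimal pole order of frames\\ on vertical jets of the universal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the space of vertical $k$-jets of the universal hypersurface of degree $d>k$ in $\P^{n+1}$, $n\geq 2$. Twist $T_J$ by $\cO(c)$ along $\P^{n+1}$ and by $\cO(c')$ along the space of coefficients. Generation by global sections at all jets with nonzero first derivative was obtained by Merker for $k=n$ with $(c,c')=(n^2+2n,1)$, and by Darondeau with $(5k-2,1)$. We prove that it holds \emph{if and only if} $c\geq k+1$ and $c'\geq 0$.

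At smooth points of the hypersurfaces, the order $k+1$ is attained by fields commuting with all reparametrizations. If singular points are included and invariance under reparametrizations tangent to the identity is required, the exact threshold is $4k-2$. For $c\leq k$, $c'\leq n-1$ and $d$ large, generation fails even at the generic jet.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{\S1.~Introduction}

Kobayashi conjectured in 1970 that a generic hypersurface $X\subset\P^{n+1}$ of large degree contains no nonconstant entire curve. Siu's approach \cite{siu2004,siu2015} has two steps. One first finds a jet differential on $X$ that vanishes along an ample divisor, hence a differential equation for all entire curves \cite{gg,dem,div}. One then lets $X$ move in the universal family $\mathcal X$, and differentiates this equation along meromorphic vector fields on the space $J^k_{\sf vert}(\mathcal X)$ of vertical $k$-jets. Each differentiation uses up as much vanishing as the field has poles. The pole order therefore enters directly into the effective degrees of \cite{dmr,bk,cad}. (For a recent approach without jet differentials, see \cite{ghx}.)

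The second step has its origin in the work of Clemens \cite{cle}, Ein \cite{ein} and Voisin \cite{voi}. For $k=n$, frames of pole order $c_2=7$ and $c_3=12$ were built by P\u aun \cite{pau} and Rousseau \cite{rou}, away from a set $\Sigma$ cut out by Wronskians. Merker \cite{mer} treated every $n$. He obtained $c_n=\frac{n^2+5n}{2}$ away from $\Sigma$, and $c_n=n^2+2n$ away from the smaller set $\Sig$ of jets with zero first derivative. Darondeau \cite{dar} then reached $5k-2$ away from $\Sig$, for all $k$, and also for complete intersections and logarithmic jets. To our knowledge this is the best general bound so far. Both authors use an additional twist $\cO(1)$ on the space of coefficients.

Here we determine the exact answer. The smallest pole order for which generation holds away from $\Sig$ is
\[
\boxed{\,k+1\,}
\]
and no twist on the coefficients is needed. In particular $c_n=n+1$ and $c_n'=0$. We also find the exact price of invariance under reparametrization: nothing at smooth points of the hypersurfaces, and a rise to $4k-2$ if singular points are included. Finally, in large degree and with $c_n'\leq 1$, no enlargement of the exceptional set allows a pole order below $n+1$. So $n+1$ is the optimal constant in both theorems of \cite{mer}.

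\subsection*{Sources of the method}
The fields \eqref{products} below are those of \cite{pau,mer}. The interpolation in Lemma~\ref{invrel} is a homogeneous form of the geometric jet coordinates of \cite{dar}. For $k=2$, fields of pole order $3$ were already used in \cite{pau}. Cui, Hou, Liu and Xie \cite{chlx} and Hou, Wang and Xie \cite{hwx} developed them in order to produce a second, independent $2$-jet differential on surfaces. They correct linear and quadratic fields by third differences, then cancel coefficient components at a fixed point. Section~4 may be viewed as a version of this mechanism in every order and dimension. Using a Fitting ideal to obtain equations, as in Lemma~\ref{minors}, is a classical device, see \cite{glp}.

\section*{\S2.~Vertical jets and statement of the theorems}

\subsection*{Homogeneous jet coordinates}
Throughout, $n\geq 2$, $N:=n+1$, $k\geq1$ and $d\geq k+1$. Let $S_e$ be the space of forms of degree $e$ in $X_0,\dots,X_N$, and put $R:=\C[t]/(t^{k+1})$. A $k$-jet of curve in $\P^N$ is represented by
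\[
Z=Z(t)=Z^{(0)}+Z^{(1)}t+\cdots+Z^{(k)}t^k\in R^{N+1},
\qquad p:=Z^{(0)}\neq0,
\]
up to multiplication by a unit $\lambda\in R^\times$. Let $B$ be the manifold of these jets. A jet is \emph{regular} if $Z^{(0)}\wedge Z^{(1)}\ne0$.

A section over $B$ of the pullback of $\cO_{\P^N}(c)$ is a function $P$ on $\{Z^{(0)}\neq0\}$ such that
\[
P(\lambda Z)=\lambda(0)^c\,P(Z)\qquad(\lambda\in R^\times).
\]
By Hartogs' theorem, $P$ is a polynomial in the $Z_a^{(j)}$, homogeneous of degree $c$. We say that $P$ has \emph{pole order} $c$. These are the differentially homogeneous polynomials studied in \cite{ete}. The same description holds for the jets of any linear subspace of positive dimension.

When studying a single jet, we use \emph{adapted coordinates}: $p=(1,0,\dots,0)$ and $Z(t)=(1,z(t))$. We then write $X=(1,x)$ and $\mathfrak m:=(x_1,\dots,x_N)$.

\subsection*{Equations and tangent vectors}
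The space of vertical jets is the subscheme
\[
J=J^k_{\sf vert}(\mathcal X):=\big\{F(Z(t))=0\text{ in }R\big\}\subset B\times\P(S_d),
\]
and $\Sig\subset J$ is the set of nonregular jets. We write $\cO(c,c')$ for the pullback of $\cO_{\P^N}(c)\boxtimes\cO_{\P(S_d)}(c')$, and $T_J(c,c')$ for the corresponding twist of the sheaf of derivations of $\cO_J$. Global sections are algebraic and are defined on all of $J$. (Holomorphic sections are convergent sums of weighted homogeneous algebraic ones, so they span nothing more.)

For a given jet, let $K_e$ be the kernel of the evaluation $S_e\to R$, $H\mapsto H(Z(t))$. Let $M_e\subset K_e$ consist of the forms vanishing to order at least $k+1$ at $p$. In adapted coordinates one sees that
\begin{equation}\label{kernels}
M_d=S_{d-k-1}M_{k+1},\qquad
K_d=X_0^{d-k}K_k\oplus M_d=S_{d-k-1}K_{k+1}.
\end{equation}
If the jet is regular, say $z_1'(0)\neq0$, then $1,z_1,\dots,z_1^k$ is a basis of $R$, so evaluation is onto for $e\geq k$. Hence $J\setminus\Sig$ is a bundle with fiber $\P(K_d)$ over the regular jets. It is smooth and irreducible, of codimension $k+1$.

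A tangent vector to $J$ at $(Z,F)$ is a pair $(Y,G)\in R^{N+1}\times S_d$, taken modulo $R\,(Z,0)+\C\,(0,F)$, such that
\begin{equation}\label{tangency}
\boxed{\;G(Z(t))+\sum_{a=0}^N Y_a(t)\,\partial_aF(Z(t))=0\quad\text{in }R.\;}
\end{equation}
We call $G$ its \emph{coefficient component}. If $dF(p)\neq0$, some $\partial_aF(Z(t))$ is a unit, so every $G\in S_d$ occurs.

Suppose that $Y(Z)$ and $G(Z,F)$ are polynomial, that $G$ is linear in $F$, that \eqref{tangency} holds identically in $(Z,F)$, and that
\begin{equation}\label{homog}
Y(\lambda Z)=\lambda(0)^c\,\lambda\,Y(Z),\qquad G(\lambda Z,F)=\lambda(0)^c\,G(Z,F).
\end{equation}
After division by $p_a^c$, the field $(Y,G)$ is invariant under $R^\times\times\C^*$, and it kills the equations of $J$. So it defines a global section of $T_J(c,0)$. No change of chart is needed to compute pole orders.

\subsection*{Generation by global sections}
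The main result is the following.

\begin{theorem}\label{main}
The sheaf $T_J(c,c')$ is generated by its global sections at every point of $J\setminus\Sig$ if and only if $c\geq k+1$ and $c'\geq0$.
\end{theorem}

Reparametrizations $\phi$ of $(\C,0)$ act on $J$ by $Z\mapsto Z\circ\phi$. As in \cite{mer}, a section is \emph{invariant} if it is preserved by all $\phi$ with $\phi'(0)=1$. We call it \emph{fully invariant} if it is preserved by all $\phi$.

\begin{theorem}\label{inv}
{\rm(a)} At every point of $J\setminus\Sig$ where $dF(p)\neq0$, the sheaf $T_J(k+1,0)$ is generated by fully invariant global sections.

{\rm(b)} The sheaf $T_J(c,c')$ is generated by invariant global sections at every point of $J\setminus\Sig$ if and only if $c\geq4k-2$ and $c'\geq0$.
\end{theorem}

Unlike $4k-2$, the threshold $k+1$ is not caused by singular hypersurfaces or by special jets.

\begin{theorem}\label{sharp}
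Let $c\leq k$.

{\rm(a)} If $d\geq2k+4$, there is a regular jet of a smooth hypersurface at which $T_J(c,c')$ is not generated by global sections, whatever $c'$ is.

{\rm(b)} If $c'\leq n-1$ and $\binom{N+d}{N}>\binom{N+k+1}{N}^2$, then $T_J(c,c')$ is generated by global sections at no point of $J\setminus\Sig$.
\end{theorem}

For $k=n$, the inequality in (b) holds as soon as $d\geq15N$, because $\binom{16N}{N}\geq16^N>\binom{2N}{N}^2$.

\subsection*{Comments on the statements}
In hyperbolicity problems only smooth hypersurfaces occur, so Theorem~\ref{inv}(a) applies. Its fields preserve the weighted degree of a jet differential, as well as its invariance. They can therefore be used with both the Green--Griffiths and the Demailly--Semple bundles, at a cost of $\cO(k+1)$ per differentiation.

Some bound on $c'$ is necessary in Theorem~\ref{sharp}(b). For $k\geq n$ and $d$ large, the jet differentials of \cite{div} give, after clearing denominators in $F$, a generically nonzero section of $\cO(-1,c')$ with $c'$ large. Multiplying by it lowers the pole order of a frame at the generic point. We do not claim that the numerical hypotheses of Theorem~\ref{sharp} are the weakest possible.

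\subsection*{Organization}
Sections~3 and~4 construct the fields. Section~5 proves the lower bounds, using an elementary lemma whose proof is postponed to the appendix.

\section*{\S3.~First package: fields that move only the coefficients}

Call \emph{relation of pole order $c$} a form $Q(X;Z)$ in $X$ whose coefficients have pole order $c$, and such that $Q(Z(t);Z)=0$ in $R$ for all $Z$. If $Q$ has degree $e\leq d$, then for $H\in S_{d-e}$ and $A\in S_d^*$ the pair
\begin{equation}\label{coef}
(Y,G)=\big(0,\;A(F)\,H\,Q\big)
\end{equation}
is a global section of $T_J(c,0)$. It is (fully) invariant if $Q$ is. We need three families of relations.

\subsection*{Products of linear forms}
The products
\begin{equation}\label{products}
\prod_{i=0}^k\big(p_{a_i}X_{b_i}-p_{b_i}X_{a_i}\big)
\end{equation}
are fully invariant relations of pole order $k+1$, and they span $M_{k+1}$. By \eqref{kernels}, the associated fields span $0\times M_d$.

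\subsection*{Determinantal relations}
For $0\leq i\leq k$, fix $u_i\in R$ and $\ell_i,\ell_i'\in S_1$, and put
\[
g_i:=u_i(t)\,\big(\ell_i(Z(t))\,\ell_i'(X)-\ell_i'(Z(t))\,\ell_i(X)\big).
\]
Let $\Delta(X;Z)$ be the determinant of the square matrix whose $i$-th column lists the coefficients of $1,t,\dots,t^k$ in $g_i$. Rows are numbered from $0$ to $k$.

\begin{lemma}\label{minors}
Each $\Delta$ is a relation of degree $k+1$ and of pole order $k+1$. At every regular jet, these relations span $K_{k+1}$.
\end{lemma}

\begin{proof}
Replacing $Z$ by $\lambda Z$ multiplies every $g_i$ by $\lambda$. Multiplication by $\lambda$ is a triangular endomorphism of $R$ with determinant $\lambda(0)^{k+1}$. This gives the pole order.

Substitute $X=Z(s)$ and compute in $\C[s]/(s^{k+1})$. Add $s^j$ times row $j$ to row $0$, for $1\leq j\leq k$. The $i$-th entry of row $0$ becomes the value of $g_i$ at $t=s$, $X=Z(s)$, which is zero. So $\Delta$ is a relation.

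Now fix a regular jet, in adapted coordinates with $z_1'(0)\neq0$, and put $\tau:=z_1(t)$. Using the basis $1,\tau,\dots,\tau^k$ of $R$ multiplies all determinants by one nonzero constant. Write $z_a=\varphi_a(\tau)$, and let $\varphi_a^{\leq j}$ be the truncation of $\varphi_a$ to degree $j$. Given $0\leq r\leq k$ and indices $a,a_1,\dots,a_r\in\{1,\dots,N\}$, take the columns
\[
\tau^i(x_1-\tau)\ \ {\scriptstyle(0\leq i<k-r)},\qquad
x_a-\varphi_a(\tau),\qquad
\tau^{k-r+j}\big(x_{a_j}-\varphi_{a_j}(\tau)\big)\ \ {\scriptstyle(1\leq j\leq r)}.
\]
The matrix is block triangular. Its last diagonal block, of size $r$, is triangular with diagonal $x_{a_1},\dots,x_{a_r}$. In the first block, add $x_1^j$ times row $j$ to row $0$ for $1\leq j\leq k-r$. That row becomes $(0,\dots,0,x_a-\varphi_a^{\leq k-r}(x_1))$, and the complementary minor is $\pm1$. Up to sign, the determinant is therefore
\[
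x_{a_1}\cdots x_{a_r}\,\big(x_a-\varphi_a^{\leq k-r}(x_1)\big).
\]
One of these polynomials is $x_1^{k+1}$. Modulo the others, any monomial of degree $\leq k+1$ that involves some $x_a$ with $a\geq2$ equals a polynomial of degree $\leq k$ whose degree in $(x_2,\dots,x_N)$ is smaller. By induction, $1,x_1,\dots,x_1^k$ span the quotient of $S_{k+1}$ by the span of the $\Delta$. This span is contained in $K_{k+1}$, which has codimension $k+1$, so the two are equal.
\end{proof}

\subsection*{Invariant relations}
The $\Delta$ are in general not invariant. For Theorem~\ref{inv}(b) we replace them as follows. Fix independent $\ell,\ell'\in S_1$ and $H\in S_k$, and put
\[
u:=\ell(Z(t)),\qquad v:=\ell'(Z(t)),\qquad W:=u(0)v'(0)-u'(0)v(0).
\]
Where $W\neq0$, the $u^iv^{k-i}$ form a basis of $R$. So there is a unique binary form $P$ of degree $k$ with $P(u,v)=H(Z(t))$.

\begin{lemma}\label{invrel}
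The form $W^{2k-1}\big(H-P(\ell,\ell')\big)$ extends to an invariant relation of pole order $4k-2$. At every regular jet, these relations span $K_k$.
\end{lemma}

\begin{proof}
By uniqueness, $P$ is unchanged by $Z\mapsto\lambda Z$ and by reparametrizations. Also, $W$ is invariant of pole order $2$. So the first claim follows once $W^{2k-1}P$ is known to be polynomial in $Z$.

On $\{u(0)\neq0\}$, write $\tau:=v/u-v(0)/u(0)=\tau_1t+\cdots+\tau_kt^k$, where $\tau_1=W/u(0)^2$. Substituting $t=\tau_1s$ and $\tau=\tau_1^2\sigma$ gives
\[
\sigma=s+\tau_2s^2+\tau_1\tau_3s^3+\cdots,
\]
and the inverse of this series has coefficients in $\C[\tau_1,\dots,\tau_k]$. Hence, for $1\leq i\leq j\leq k$, the coefficient of $\tau^j$ in $t^i$ has denominator at most $\tau_1^{2j-i}$. Expanding $P(1,v/u)=H(Z(t))/u^k$ in powers of $\tau$, we conclude that $W^{2k-1}P$ is regular on $\{u(0)\ne0\}$. By symmetry it is regular on $\{v(0)\neq0\}$. What remains has codimension $2$, so it is a polynomial.

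At a regular jet we can choose $\ell,\ell'$ with $W\neq0$, and then $P=0$ for all $H\in K_k$. This proves the second claim.
\end{proof}

\section*{\S4.~Second package: fields that move the jet}

\subsection*{Approximate division by a linear form}
We shall prolong to jets the rational vector fields $\frac q\ell\,\partial_v$ of $\P^N$, where $q$ is quadratic and $\ell$ is linear. Such a field sends $F$ to $q\,\partial_vF/\ell$, which has to be replaced by a polynomial.

\begin{lemma}\label{division}
For every nonzero $\ell\in S_1$ there is a linear map $D_\ell:S_{d+1}\to S_d$, whose entries are forms of degree $k+1$ in $p$, such that
\[
\ell\cdot D_\ell(H)\equiv\ell(p)^{k+1}H\pmod{M_{d+1}}.
\]
\end{lemma}

\begin{proof}
For each monomial $H$, choose a factorization $H=X^\gamma X_{a_0}\cdots X_{a_k}$. The difference
\[
\ell(p)^{k+1}H-X^\gamma\prod_{i=0}^k\big(\ell(p)X_{a_i}-p_{a_i}\ell(X)\big)
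\]
is divisible by $\ell(X)$, and we let $D_\ell(H)$ be the quotient. Each of the $k+1$ factors in the product vanishes at $X=p$.
\end{proof}

For $q\in S_2$ and $v\in\C^{N+1}$, define ${\sf T}_{\ell,q,v}=(Y,G)$ by
\[
\boxed{\;Y:=\ell(p)^{k+1}\,\frac{q(Z(t))}{\ell(Z(t))}\;v,
\qquad G:=-D_\ell\big(q\,\partial_vF\big).\;}
\]
The component $Y$ is polynomial in $Z$, because in $R$
\[
\frac{\ell(p)^{k+1}}{\ell(Z(t))}=\sum_{j=0}^k\ell(p)^{k-j}\big(\ell(p)-\ell(Z(t))\big)^j.
\]
Lemma~\ref{division} gives \eqref{tangency} where $\ell(p)\neq0$, hence identically. The rules \eqref{homog} hold with $c=k+1$. Finally, $Y(Z\circ\phi)=Y(Z)\circ\phi$, and $G$ depends on $Z$ only through $p$. So ${\sf T}_{\ell,q,v}$ is a fully invariant global section of $T_J(k+1,0)$.

\subsection*{Moving the polar hyperplane}
Varying $\ell$ produces jets of every order at no further cost in poles.

\begin{proposition}\label{alljets}
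Fix $(Z,F)$, take adapted coordinates, and put $f(x):=F(1,x)$. For every polynomial vector field $\eta=\sum_{a=1}^N\eta_a\,\partial/\partial x_a$, some linear combination of the ${\sf T}_{\ell,q,v}$ has at $(Z,F)$ a value $(Y,G)$ with
\[
Y=\big(0,\eta(z(t))\big),\qquad G(1,x)\equiv-\eta f\pmod{\mathfrak m^{k+1}}.
\]
\end{proposition}

\begin{proof}
The conclusion is linear in $\eta$ and depends only on $\eta$ modulo $\mathfrak m^{k+1}$. Take $q=X_0^2$, take for $v$ the $a$-th basis vector, and take $\ell=X_0-\mu$ with $\mu$ linear in $X_1,\dots,X_N$. Then $\ell(p)=1$, and we obtain
\[
\eta=(1+\mu+\cdots+\mu^k)\,\partial/\partial x_a .
\]
Replacing $\mu$ by its scalar multiples separates the terms $\mu^j\,\partial/\partial x_a$. The $j$-th powers of linear forms span all forms of degree $j$.
\end{proof}

\subsection*{Proof of the generation statements}
Multiplying sections by forms in $p$ and in $F$ raises $c$ and $c'$ and preserves invariance. So it suffices to treat the smallest twists.

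Let $(Y,G)$ be tangent to $J$ at a regular jet. Use adapted coordinates and normalize $Y_0=0$. Since $z(t)$ generates the algebra $R$, we can write $Y=(0,\eta(z(t)))$. After subtracting the combination given by Proposition~\ref{alljets}, we may assume that $Y=0$. Then $G\in K_d$ by \eqref{tangency}.

By \eqref{kernels} and Lemma~\ref{minors}, the vector $(0,G)$ is a combination of fields \eqref{coef} of pole order $k+1$. This proves sufficiency in Theorem~\ref{main}.

By \eqref{kernels}, \eqref{products} and Lemma~\ref{invrel}, it is also a combination of invariant fields of pole orders $k+1$ and $4k-2$. As $k+1\leq4k-2$, this proves sufficiency in Theorem~\ref{inv}(b).

Suppose finally that $dF(p)\neq0$, so that $\partial_af(0)\neq0$ for some $a$. Put $g:=G(1,x)$, and choose $\eta=\eta_a\,\partial/\partial x_a$ with
\[
\eta_a\equiv-g/\partial_af\pmod{\mathfrak m^{k+1}}.
\]
Since $g(z(t))=0$, we have $\eta(z(t))=0$. Proposition~\ref{alljets} thus gives a vector $(0,G')$ with $G-G'\in M_d$, and $0\times M_d$ is spanned by the fields coming from \eqref{products}. Only fully invariant fields have been used, which proves Theorem~\ref{inv}(a).\qed

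\subsection*{Complete intersections and logarithmic jets}
The order $5k-2$ also drops to $k+1$ in the two other settings of \cite{dar}. We make no claim of optimality there.

\begin{proposition}
Consider the universal family of $r$ forms $F_1,\dots,F_r$ of degrees $\geq k+1$ on $\P^N$, and twist tangent sheaves by $\cO_{\P^N}(k+1)$ only.

{\rm(a)} On the vertical $k$-jets of $\{F_1=\cdots=F_r=0\}$, global sections generate at all regular jets. Fully invariant ones suffice where $dF_1\wedge\cdots\wedge dF_r(p)\neq0$.

{\rm(b)} On the vertical logarithmic $k$-jets along $\{F_1\cdots F_r=0\}$, fully invariant global sections generate at all regular jets based outside this divisor.
\end{proposition}

\begin{proof}
(a) The component $Y$ of ${\sf T}_{\ell,q,v}$ does not involve $F$, so we may put $G_i:=-D_\ell(q\,\partial_vF_i)$ for all $i$ at once. The fields \eqref{coef} act on each $F_i$ separately. The proof above then applies. In its last step, solve $\eta f_i\equiv-g_i$ by Cramer's rule, so that the components of $\eta$ lie in the ideal $(g_1,\dots,g_r)$.

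(b) In affine charts, the logarithmic space is obtained by adjoining unknowns $w_i\in1+tR$ subject to $f_i(z(t))=f_i(z(0))\,w_i$. Suppose that a field $\sf T$ multiplies each $f_i(z(t))$ by a regular $R$-valued function $\psi_i$. Then it lifts by the rule ${\sf T}w_i=(\psi_i(t)-\psi_i(0))\,w_i$, and this rule is compatible with changes of chart.

This applies to the ${\sf T}_{\ell,q,v}$ and to the fields from \eqref{products}. By Lemma~\ref{division}, it also applies to the fully invariant fields whose only nonzero component is $G_i=D_\ell(\ell'F_i)$, with $\ell'\in S_1$. When $F_i(p)\neq0$, the choices $\ell'=X_0$ and $\ell=X_0-\mu$ give the classes of $f_i/(1-\mu)$, which span $\C[x]/\mathfrak m^{k+1}$. Together with \eqref{products}, we get all coefficient directions. Proposition~\ref{alljets} supplies the jet directions.
\end{proof}

\section*{\S5.~Lower bounds for the pole order}

\subsection*{Relations of low degree}
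The following lemma is proved in the appendix. It holds for any number of variables $X_a$.

\begin{lemma}\label{norel}
Let $Q(X;Z)$ be a polynomial of degree $\leq k$ in the variables $Z_a^{(j)}$. If $Q(Z(t);Z)\equiv0$ modulo $t^{k+1}$, then $Q=0$.
\end{lemma}

Let $\mathfrak z_a$ denote the ideal $(Z_a^{(0)},\dots,Z_a^{(k)})$.

\begin{corollary}
Let $Q(X;Z)$ have degree $\leq k$ in $Z$, and let $I$ be a set of indices. If the coefficients of $1,t,\dots,t^k$ in $Q(Z(t);Z)$ lie in $\sum_{a\in I}\mathfrak z_a^{d-1}$, then $Q$ lies in the ideal generated by the $X_a^{d-k-1}$, $a\in I$.
\end{corollary}

\begin{proof}
Let $\deg_a$ be the total degree in $X_a,Z_a^{(0)},\dots,Z_a^{(k)}$. The substitution $X=Z(t)$ preserves every $\deg_a$. By Lemma~\ref{norel}, each multihomogeneous component of $Q$ with $\deg_a<d-1$ for all $a\in I$ is zero. So each monomial of $Q$ has $\deg_a\geq d-1$ for some $a\in I$, and at most $k$ of this degree comes from $Z$.
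\end{proof}

\subsection*{Restriction to a linear subspace}
Let $\Lambda=\{X_{s+1}=\cdots=X_N=0\}$ with $s\geq1$, and fix a form $F$ vanishing on $\Lambda$. Then $(Z,F)\in J$ for every jet $Z$ of $\Lambda$. Restrict a global section $(Y,G)$ of $T_J(c,c')$ to these points. The form $Q:=G|_\Lambda$ and the components $Y_a$ with $a>s$ are not affected by adding elements of $R\,(Z,0)+\C\,(0,F)$. They are thus regular functions on $\{Z^{(0)}\neq0\}$, hence polynomials. The coefficients of $Q$ have pole order $c$, and \eqref{tangency} becomes
\begin{equation}\label{restricted}
Q(Z(t);Z)+\sum_{a>s}Y_a(t)\,\partial_aF(Z(t))=0.
\end{equation}
In particular, $Q$ is a relation when $F=X_N^d$ and $s<N$.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
On a fiber $\P(K_d)$ above a regular jet, $T_J$ surjects onto the pullback of $T_B$, which is trivial there. Generation therefore forces $c'\geq0$.

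Take $s=1$ and $F=X_N^d$. If $c\leq k$, Lemma~\ref{norel} gives $Q=0$ for every global section. But $(0,X_1^d)$ is tangent to $J$ at the jet $(1,t,0,\dots,0)$, and $X_1^d|_\Lambda\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(a)}]
Take $s=1$ and $F=X_2X_0^{d-1}+X_3X_1^{d-1}+F'$, with $F'$ general of degree $d$ in $(X_2,\dots,X_N)^2$. This hypersurface is smooth along $\Lambda$ by inspection, and elsewhere by Bertini's theorem. Equation \eqref{restricted} reads
\[
Q(Z(t);Z)=-Y_2\,Z_0(t)^{d-1}-Y_3\,Z_1(t)^{d-1}.
\]
By the corollary, $Q\in(X_0^{d-k-1},X_1^{d-k-1})$. For $d\geq2k+4$, this ideal does not contain $X_0^{k+2}X_1^{d-k-2}$. Since $dF(p)\neq0$, that monomial is the coefficient component of a tangent vector. So generation fails at every regular jet of $\Lambda$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{inv}{\rm(b)}]
We already know that $c'\geq0$. Take $s=2$ and $F=X_N^d$, which is possible since $N\geq3$. The vector $(0,X_0^{d-1}X_2)$ is tangent at the jet $(1,t,0)$ of $\Lambda$. So some invariant section yields an invariant relation $Q$ of pole order $c$ whose coefficient of $X_0^{d-1}X_2$ is nonzero at this jet.

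Give $Z_a^{(j)}$ the weight $j$. The space of invariant relations of pole order $c$ is stable under rescaling $t$, and under rescaling $(X_2,Z_2)$. We may thus replace $Q$ by a homogeneous component, of some weight $m$ and of degree $1$ in $(X_2,Z_2)$:
\[
Q=X_2\,g(X_0,X_1;Z_0,Z_1)+h(X_0,X_1;Z).
\]
We show that $c\geq2m$ and that $m\geq2k-1$.

Let $W=Z_0^{(0)}Z_1^{(1)}-Z_0^{(1)}Z_1^{(0)}$. The coefficients of $g/W^m$ are unchanged by all reparametrizations, and these act transitively on the regular jets of $\P^1$ with a given origin. So these coefficients are global sections of $\cO_{\P^1}(c-2m)$. As $g\neq0$, we get $c\geq2m$.

Next, evaluate at $Z=(1,\varepsilon t-t^2,t)$ and $X=(1,x,y)$. By what was just said,
\[
Q=\varepsilon^m\gamma(x)\,y+h(x,\varepsilon),
\]
where $\gamma=\sum\gamma_ix^i$ does not depend on $\varepsilon$, $\gamma_0\neq0$, and $h$ is a polynomial. For $\varepsilon\neq0$, the inverse of $x=\varepsilon t-t^2$ is $t=\sum_{j\geq1}C_{j-1}\varepsilon^{1-2j}x^j$, where the $C_j>0$ are the Catalan numbers. Since $Q$ is a relation, substituting this series for $y$ gives $0$ modulo $x^{k+1}$. The coefficient of $x^k$ shows that
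\[
\sum_{j=1}^k\gamma_{k-j}\,C_{j-1}\,\varepsilon^{m+1-2j}
\]
is a polynomial in $\varepsilon$. Its term $j=k$ is nonzero, so $m\geq2k-1$. Hence $c\geq4k-2$.
\end{proof}

\subsection*{Failure at the generic jet}
Theorem~\ref{sharp}(b) will follow from a constraint on all fields of pole order $k$.

\begin{proposition}\label{rigid}
At every point $(Z,F)$ of $J\setminus\Sig$, the coefficient component of any global section of $T_J(k,n-1)$ lies in
\[
V_F:=\sum_{|\alpha|=k+1}S_{k+1}\cdot\partial^\alpha F\ \subset\ S_d .
\]
\end{proposition}

Note that $F\in V_F$ by Euler's formula, so the statement makes sense.

\begin{proof}
Put $r:=d-k-1$. If $r=0$ then $V_F=S_d$, so we assume $r\geq1$.

\smallskip\noindent
\emph{Step 1: the coefficient component is a polynomial.}
Let $B^\circ\subset B$ be the open set where the evaluation $S_d\to R$ has rank $\geq k$. The nonregular jets form an irreducible subvariety of codimension $N$, and one of them, $z=(t^2,t^3,0,\dots,0)$, lies in $B^\circ$. So $B\setminus B^\circ$ has codimension $\geq N+1$. Consequently a vector bundle on $B$ has the same $H^j$ on $B$ and on $B^\circ$ for $j\leq n$.

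We claim that
\begin{equation}\label{vanish}
H^j(B^\circ,\cO(-b))=0\qquad(b>0,\ j\leq n).
\end{equation}
The map $B\to\P^N$ is affine. The direct image of $\cO_B$ is the sum of the Green--Griffiths bundles, each of which has a finite filtration whose quotients are tensor products of symmetric powers of $\Omega=\Omega_{\P^N}$ \cite{gg,dem}. These quotients are direct summands of tensor powers $\Omega^{\otimes l}$. Now $H^j(\Omega^{\otimes l}(-b))=0$ for $j\leq n$ and $b>0$, by induction on $l$ with the Euler sequence
\[
0\to\Omega^{\otimes l}(-b)\to\Omega^{\otimes(l-1)}(-b-1)^{\oplus(N+1)}\to\Omega^{\otimes(l-1)}(-b)\to0.
\]
This proves \eqref{vanish}.

In $\mathcal U:=B^\circ\times\P(S_d)$, the scheme $J$ is the zero locus of a section of $\mathcal E\boxtimes\cO(1)$. Here $\mathcal E$ has rank $k+1$, and the powers of $t$ filter it with quotients $\cO(d)$. The nonregular part of $J\cap\mathcal U$ has codimension $N+k$, so $J\cap\mathcal U$ has codimension $k+1$. If $\mathcal I$ is its ideal and $e\geq0$, the Koszul complex therefore resolves $\mathcal I(k,e)$ by the bundles
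\[
\mathcal K_i=\big({\textstyle\bigwedge^i}\mathcal E^*\big)(k)\boxtimes\cO(e-i)\qquad(1\leq i\leq k+1).
\]
Apply the K\"unneth formula. For $i>e$, the bundle $\mathcal K_i$ has no cohomology, since $0<i-e\leq\dim\P(S_d)$. For $i\leq e$, it has none in degrees $\leq n$, by \eqref{vanish} and $k<d$. Hence $H^j(\mathcal I(k,e))=0$ whenever $j+e-1\leq n$. In particular
\[
H^1(\mathcal I(k,n))=0,\qquad H^2(\mathcal I(k,n-1))=0.
\]
The Euler sequence of $\P(S_d)$ now gives $H^1(\mathcal I\otimes T_{\P(S_d)}(k,n-1))=0$. So the coefficient component of our section extends to $\mathcal U$. It is thus represented by a polynomial $G(X;Z,F)$, homogeneous of degree $k$ in $Z$ and of degree $n$ in $F$.

\smallskip\noindent
\emph{Step 2: sums of powers.}
Let $\ell_1,\dots,\ell_n$ be independent linear forms. Choose coordinates in which they are $X_2,\dots,X_N$, and put $F_s:=\sum_{a\geq2}s_aX_a^d$. Consider the point $Z=(1,t,0,\dots,0)$, $F=F_{(1,\dots,1)}$ of $R^{N+1}\times S_d$, which lies above $J\setminus\Sig$. By \eqref{tangency}, near this point the coefficients of $G(Z(t);Z,F)$ belong to the ideal generated by those of $F(Z(t))$ and of the $\partial_aF(Z(t))$.

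Setting $F=F_s$, we find that the coefficients of $G(Z(t);Z,F_s)$ belong to $\sum_{a\geq2}\mathfrak z_a^{d-1}$, locally near a point of the zero set of this ideal. The ideal is primary in $\C[Z,s]$, so they belong to it globally. By the corollary, $G(X;Z,F_s)\in(X_2^r,\dots,X_N^r)$ for all $Z$ and $s$.

Fix any $Z$, and let $\Gamma:S_d^{\,n}\to S_d$ be the symmetric multilinear map with $\Gamma(F,\dots,F)=G(X;Z,F)$. The coefficient of $s_2\cdots s_N$ gives
\begin{equation}\label{powers}
\Gamma(\ell_1^d,\dots,\ell_n^d)\in(\ell_1^r,\dots,\ell_n^r)
\end{equation}
for all independent $\ell_1,\dots,\ell_n$.

\smallskip\noindent
\emph{Step 3: arbitrary forms.}
Regard the left side of \eqref{powers} as a polynomial $\Theta$ in $X$ and in the coefficients of the $\ell_i$. The equations $\ell_i(X)=0$ define an irreducible variety of codimension $n$: it is a vector bundle over $\{X\neq0\}$, and $\{X=0\}$ has codimension $>n$. So the complete intersection ideal $\mathfrak c=(\ell_1(X)^r,\dots,\ell_n(X)^r)$ is primary.

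After inverting $\delta:=\det(X_0,X_1,\ell_1,\dots,\ell_n)$, we may expand $\Theta$ in these $N+1$ linear forms. By \eqref{powers}, the monomials outside $\mathfrak c$ have zero coefficient. Since $\delta\notin\sqrt{\mathfrak c}$, it follows that $\Theta\in\mathfrak c$. Taking multihomogeneous parts, we get
\[
\Theta=\sum_{i=1}^n\ \sum_{|\alpha|=k+1}C_{i,\alpha}\cdot\ell_i^{[\alpha]}\,\ell_i(X)^r .
\]
Here $\ell_i^{[\alpha]}$ is the monomial of exponent $\alpha$ in the coefficients of $\ell_i$. The factor $C_{i,\alpha}$ has degree $k+1$ in $X$, degree $d$ in each $\ell_j$ with $j\neq i$, and does not involve $\ell_i$.

Now $\ell^{[\alpha]}\ell^r=\frac{r!}{d!}\,\partial^\alpha(\ell^d)$, and $C_{i,\alpha}$ is a multilinear function of the $\ell_j^d$, $j\neq i$. Since $d$-th powers span $S_d$, we obtain, for all $F_1,\dots,F_n$,
\[
\Gamma(F_1,\dots,F_n)=\tfrac{r!}{d!}\sum_{i,\alpha}C_{i,\alpha}\big((F_j)_{j\neq i}\big)\,\partial^\alpha F_i .
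\]
Taking every $F_i$ equal to $F$ gives $G\in V_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(b)}]
Suppose that $T_J(c,c')$ is generated at some point of $J\setminus\Sig$. Then $T_J(k,n-1)$ is generated on a dense open subset, hence at a point where $dF(p)\neq0$. There, every $G\in S_d$ is a coefficient component, so $V_F=S_d$. This is impossible, because $\dim V_F\leq\binom{N+k+1}{N}^2<\dim S_d$.
\end{proof}

\section*{\S6.~Appendix: absence of relations of low degree}

\subsection*{Proof of Lemma~\ref{norel}}
Let $Z(t)=\sum_{j\geq0}Z^{(j)}t^j$ be a full power series with indeterminate coefficients, and allow $Q$ to involve any finite number of them. Write $Q^\sharp:=Q(Z(t);Z)$. We prove by induction on $k\geq0$ that $\deg_ZQ\leq k$ and $Q^\sharp=O(t^{k+1})$ imply $Q=0$.

If $k=0$, then $Q$ depends only on $X$ and $Q(Z^{(0)})=0$, so $Q=0$.

Let $k\geq1$. Differentiating the hypothesis with respect to $Z_a^{(j)}$ gives
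\begin{equation}\label{diff}
\Big(\frac{\partial Q}{\partial Z_a^{(j)}}\Big)^{\sharp}
+t^j\Big(\frac{\partial Q}{\partial X_a}\Big)^{\sharp}=O(t^{k+1}).
\end{equation}
Suppose that $(\partial Q/\partial X_a)^\sharp$ has order $\nu\leq k$ in $t$, and take $j=k-\nu$. The second term of \eqref{diff} then has order exactly $k$, and therefore so does the first. But $\partial Q/\partial Z_a^{(j)}$ has degree $\leq k-1$ in $Z$, so it is zero by the induction hypothesis. This is a contradiction.

Hence $(\partial Q/\partial X_a)^\sharp=O(t^{k+1})$ for every $a$. By \eqref{diff} and the induction hypothesis, all the $\partial Q/\partial Z_a^{(j)}$ vanish. So $Q$ depends only on $X$, and $Q=0$ as in the case $k=0$.\qed

\end{document}
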